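\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\p{\partial}
\def\U{\mathcal U}
\def\D{\mathcal D}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Continuation through rough characteristic hypersurfaces]{Sharp unique continuation through rough and tangent characteristic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unique continuation for waves which vanish on the boundary of the region between two characteristic hypersurfaces. N.~Lerner obtained this for $C^1$ coefficients, $C^2$ solutions and transversal $C^2$ hypersurfaces. Here the coefficients and the hypersurfaces are Lipschitz, the solution is in $H^1$, and the hypersurfaces may be tangent. It is enough that they cross with an order of contact less than $3/2$, or less than $(3+s)/2$ for $C^{1,s}$ coefficients. All these exponents are optimal. Uniqueness fails for every modulus of continuity of the coefficients weaker than Lipschitz, even between transversal hyperplanes.
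\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $\U$ be an open subset of $\R^n$, $n\ge3$, and let $Q(x)$ be a real symmetric matrix with signature $(n-1,1)$. We set
\[
Pu=\dive(Q\nabla u),\qquad p(x,\xi)=\langle Q(x)\xi,\xi\rangle,
\]
and we often omit $x$ in $p$. For Lipschitz $Q$, this operator differs from $\sum Q^{jk}\p_j\p_k$ by bounded first-order terms. The two forms are thus interchangeable in the inequality
\begin{equation}\label{classical}
|Pu|\le C(|\nabla u|+|u|).
\end{equation}

\subsubsection*{Pseudo-convexity}
Let $Q$ be $C^1$ and let $\{\psi=0\}$ be a non-characteristic $C^2$ hypersurface. By H\"ormander's theorem \cite[Chapter 8]{H63}, the zeros of a solution of \eqref{classical} spread from $\{\psi<0\}$ across this hypersurface provided that
\begin{equation}\label{horm}
p=H_p\psi=0,\ \xi\ne0\quad\Longrightarrow\quad H_p^2\psi<0,
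\end{equation}
where $H_p$ is the Hamiltonian field of $p$. The examples of S.~Alinhac \cite{A} and of Alinhac and M.~S.~Baouendi \cite{AB} show that some convexity is needed, even for the flat wave operator with a smooth potential.

\subsubsection*{Rough coefficients}
For elliptic operators, A.~Pli\'s \cite{Pl} and K.~Miller \cite{Mi} found counterexamples to uniqueness with H\"older coefficients. Lipschitz continuity is not the exact threshold in that case, since S.~Tarama \cite{Ta} proved uniqueness for some weaker moduli. For wave operators and space-like hypersurfaces, F.~Colombini and G.~M\'etivier \cite{CM} showed that log-Lipschitz coefficients are enough.

\subsection{The theorems of Ionescu--Klainerman and Lerner}
\subsubsection*{Their statements}
A.~D.~Ionescu and S.~Klainerman \cite[Theorem 1.1]{IK} considered the flat wave operator in $\{(t,y):|y|>1+|t|\}$. They proved that a $C^2$ solution of a wave equation with continuous lower order terms is zero there as soon as it vanishes on the boundary. N.~Lerner gave the local result the following invariant form.

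\begin{theorem}[{\cite[Theorem 1.2]{L}}]\label{lerner}
Let $Q\in C^1$. Let $\Sigma_\pm=\{\phi_\pm=0\}$ be characteristic hypersurfaces, with $\phi_\pm\in C^2$ and $d\phi_\pm\neq0$ on $\Sigma_\pm$. Assume that
\[
d\phi_+\wedge d\phi_-\ne0\quad\text{and}\quad\langle Q\,d\phi_+,d\phi_-\rangle>0\qquad\text{on }\Sigma_+\cap\Sigma_-,
\]
and put $\Omega=\{\phi_+>0,\ \phi_->0\}$. If $u\in C^2(\overline\Omega)$ satisfies \eqref{classical} in $\Omega$ and $u|_{\p\Omega}=0$, then $u=0$ near $\Sigma_+\cap\Sigma_-$.
\end{theorem}

\subsubsection*{Comments}
Lerner extends $u$ by zero, checks that the inequality survives, and fits a pseudo-convex hypersurface to the edge of $\Omega$. We do not know of a more general result for this problem. Its hypotheses raise three questions. The boundary of the future of a set is in general only Lipschitz: is any more regularity of $\Sigma_\pm$ needed? Must the edge have a positive angle? Finally, an edge leaves room for hypersurfaces of arbitrarily large curvature: does this allow coefficients below the Lipschitz class, as in \cite{Ta,CM}? The answer to each question is no.

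\subsection{Statement of the results}
We write $x=(t,y)\in\R\times\R^{n-1}$, $e_0=(1,0)$ and $Q_0=\operatorname{diag}(-1,1,\dots,1)$. The Euclidean ball with center $0$ and radius $R$ is $B_R$. The problem is local, so we may assume that
\[
\U=\{|t|<3r_0,\ |y|<r_0\},\qquad Q(0)=Q_0,\qquad \|Q-Q_0\|\le 1/10\ \text{ in }\U .
\]

\noindent$\bullet$ The matrix $Q$ is Lipschitz. We fix a nondecreasing function $\omega$ on $(0,\infty)$ such that
\begin{equation}\label{modulus}
\omega(R)\ge R,\qquad |\nabla Q(x)-\nabla Q(x')|\le\omega(|x-x'|)\quad\text{for a.e. }x,x'.
\end{equation}
We do not require $\omega(0+)=0$, so such a function always exists.

\noindent$\bullet$ The hypersurfaces are graphs $\Sigma_\pm=\{t=f_\pm(y),\ |y|<r_0\}\subset\U$, where $f_\pm$ are Lipschitz, $f_\pm(0)=0$, and
\begin{equation}\label{char}
p\bigl((f_\pm(y),y),(1,-\nabla f_\pm(y))\bigr)=0\quad\text{for a.e. }y.
\end{equation}
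This implies $|\nabla f_\pm|\le2$.

\noindent$\bullet$ We define the domain and the \emph{overlap} of the two hypersurfaces by
\begin{equation}\label{overlap}
\Omega=\{x\in\U: f_-(y)<t<f_+(y)\},\qquad \delta(R)=\max_{|y|\le R}\bigl(f_-(y)-f_+(y)\bigr).
\end{equation}

\noindent$\bullet$ A function $u\in H^1(\Omega)$ is said to vanish on $\p\Omega$ if its extension by zero lies in $H^1(\U)$.

\begin{theorem}\label{main}
Assume \eqref{modulus} and \eqref{char}. There are $M,R_0>0$, depending only on $\U,Q,\omega$, with the following property. Let $u\in H^1(\Omega)$ vanish on $\p\Omega$, and suppose that the distribution $Pu$ is a function in $\Omega$ with
\begin{equation}\label{ineq}
|Pu|\le C|\nabla u|+V|u|\quad\text{a.e.},\qquad C\ge0,\quad 0\le V\in L^n(\U).
\end{equation}
If, for some $R\in(0,R_0]$,
\begin{equation}\label{cond}
\delta(R)\ge M\sqrt{R^3\omega(R)},
\end{equation}
then $u=0$ in $\Omega\cap B_R$.
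\end{theorem}

In particular $u$ vanishes near $0$ whenever $\limsup_{R\to0}R^{-3/2}\delta(R)=\infty$. For $Q\in C^{1,s}$, $0<s\le1$, the exponent $3/2$ may be replaced by $(3+s)/2$.

Theorem \ref{lerner} is a special case. Take a point of $\Sigma_+\cap\Sigma_-$ as the origin and normalize $Q$ there. The covectors $d\phi_\pm(0)$ are null, so $\p_t\phi_\pm(0)\ne0$, and the sign condition forces these two numbers to have opposite signs. After reversing time if necessary, $\Omega$ has the form \eqref{overlap}. Transversality means that $\nabla f_+(0)\ne\nabla f_-(0)$, which gives $\delta(R)\ge cR$.

For another example, take $Q=Q_0$ and an open set $Z\subset\R^{n-1}$ with $0\in\p Z$. Let $f_+=-f_-$ be the signed distance to $\p Z$, negative in $Z$. Then $\Omega=\{|t|<\operatorname{dist}(y,Z)\}$, and $Z$ is a ball in \cite{IK}. Theorem \ref{main} applies as soon as $Z$ contains a cone, or a cusp of order less than $2$, with vertex $0$.

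Only the constant in \eqref{cond} can be improved.

\begin{theorem}\label{sharp1}
Let $\omega$ be concave and nondecreasing, with $\omega(R)\ge R$. There exist $\U$, $Q$ and $f_\pm\in C^1$ satisfying \eqref{modulus}, \eqref{char} and
\[
\delta(R)\ge \tfrac14\sqrt{R^3\omega(R)}\qquad(0<R<r_0),
\]
together with a real $u\in C^\infty(\U)$ such that $Pu=0$ in $\U$, $u=0$ outside $\Omega$, and $0\in\supp u$. When $\omega(R)=R$, one can take $Q\in C^\infty$.
\end{theorem}

The Lipschitz hypothesis on $Q$ is the exact threshold among moduli of continuity.

\begin{theorem}\label{sharp2}
Let $\varpi$ be a concave modulus of continuity with $\varpi(l)/l\to\infty$ as $l\to0$, and let $\Omega=\{x\in\U:|t|<y_1\}$. There exist $Q$ with modulus of continuity $\varpi$ and a real $u\in C^\infty(\U)$ such that
\[
Pu=0\text{ in }\U,\qquad Q=Q_0\text{ and }u=0\text{ outside }\Omega,\qquad 0\in\supp u .
\]
\end{theorem}

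These are statements about classes of operators and hypersurfaces. We do not claim that \eqref{cond} is necessary for each individual configuration, nor that the exponent $n$ in \eqref{ineq} is optimal.

\subsubsection*{Method}
We follow Lerner's plan: extension by zero, construction of a weight, Carleman estimate. The extension rests on a flux estimate of the kind used by L.~H\"ormander \cite{H90} and J.-P.~Nicolas \cite{N} for the Goursat problem. The weight starts from the Lorentzian squared distance of a smoothed metric. For smooth metrics, this function and its perturbations are familiar Carleman weights; see \cite{AS,AFO,JS}.

The rough part of the metric produces an error which is too large to be absorbed. This error is the symmetrized derivative of a one-form whose exterior derivative is small at the relevant anisotropic scale. Lemma \ref{gauge} shows that it can then be bounded \emph{from one side} by adding a differential. The corrected weight is merely Lipschitz, and Section \ref{sec4} proves a Carleman estimate for such weights. The counterexamples, in Section \ref{sec5}, use the changes of frequency introduced by Pli\'s and Miller.

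\section{Reduction to a differential inequality near a double cone}
A subscript $\ell$ on a function, a form or a matrix denotes convolution with $\ell^{-n}\varrho(\cdot/\ell)$, unless it is defined otherwise. Here $\varrho\in C_c^\infty(B_1)$ is even and nonnegative, with integral $1$. Since $Q$ is Lipschitz, Friedrichs' lemma \cite[Lemma 17.1.5]{H3} gives
\begin{equation}\label{fried}
w\in H^1_{loc},\ Pw\in L^2_{loc}\quad\Longrightarrow\quad P(w_\ell)\to Pw\text{ in }L^2_{loc}\text{ as }\ell\to0.
\end{equation}

\subsection{Extension by zero}
\begin{lemma}\label{ext}
Let $f$ be $f_+$ or $f_-$, let $\phi$ be $t-f(y)$ or $f(y)-t$, and let $\mathcal V\subset\U$ be open. Suppose that $w\in H^1(\mathcal V)$ vanishes in $\{\phi<0\}$, and that $Pw=w_0$ in $\mathcal V\cap\{\phi>0\}$ with $w_0\in L^2(\mathcal V)$. Then $Pw=\mathbf 1_{\{\phi>0\}}w_0$ in $\mathcal V$.
\end{lemma}

\begin{proof}
We may assume that $\phi=t-f(y)$, that $w$ is real and, after multiplication by a cutoff, that $w$ has compact support. By \eqref{char}, $|p(d\phi)|\le C|\phi|$ a.e. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $m_\eps(s)=\eps^{-1}\chi'(s/\eps)$. We test the equation with $\varphi\,\chi(\phi/\eps)$, where $\varphi\in C_c^\infty(\mathcal V)$. It then suffices to prove that
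\begin{equation}\label{layer}
\int\varphi\, m_\eps(\phi)\langle Q\,d\phi,dw\rangle\,dx\longrightarrow0\qquad(\eps\to0).
\end{equation}

Set $W(s,y)=w(f(y)+s,y)$, so that $dw-(\p_tw)d\phi=(0,\nabla_yW)$. By \eqref{fried}, the field $J=(\p_tw)Q\nabla w-\frac12p(dw)e_0$ satisfies
\[
\dive J=w_0\,\p_tw-\tfrac12\langle(\p_tQ)dw,dw\rangle\quad\text{in }\{\phi>0\}.
\]
The right side is integrable. Testing with $\chi(\phi/\eps)$, we find that $\int m_\eps(\phi)\,d\phi(J)\,dx$ is bounded. Moreover
\[
2\,d\phi(J)=(\p_tw)^2p(d\phi)-p\bigl((0,\nabla_yW)\bigr),
\]
and $m_\eps(\phi)p(d\phi)$ is bounded. Hence $\iint m_\eps(s)|\nabla_yW|^2\,ds\,dy\le C$. The functions $W^\eps=\int m_\eps(s)W(s,\cdot)\,ds$ are therefore bounded in $H^1(\R^{n-1})$. They tend to $0$ in $L^2$, because $\|W(s,\cdot)\|_{L^2}\le Cs^{1/2}$. So $\nabla W^\eps\to0$ weakly in $L^2$.

The $y$-components of $\varphi\,Q\,d\phi$ have the form $Z(y)+O(\phi)$, with $Z$ bounded and compactly supported. The integral in \eqref{layer} thus equals
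\[
\int Z\cdot\nabla W^\eps\,dy+O\Bigl(\int_{0<\phi<2\eps}|\nabla w|\,dx\Bigr),
\]
which tends to $0$.
\end{proof}

Let $u$ be as in Theorem \ref{main} and let $v$ be its extension by zero. By Sobolev's inequality, $Pu\in L^2(\Omega)$. We apply the lemma first in $\{t>f_-\}$ with $\phi=f_+-t$, and then in $\U$ with $\phi=t-f_-$. This gives $Pv=\mathbf 1_\Omega Pu$, so that
\begin{equation}\label{ineqv}
v\in H^1,\qquad |Pv|\le C|\nabla v|+V|v|,\qquad V\in L^n
\end{equation}
in all of $\U$. No information on $\Sigma_+\cap\Sigma_-$ has been used. Property \eqref{ineqv} is locally preserved by smooth changes of coordinates, with other $C$ and $V$.

\subsection{Time orientation}
Let $g=Q^{-1}$ be the Lorentzian metric. A vector $N$ is time-like if $g(N,N)<0$. It is future or past directed according to the sign of $dt(N)$.

\begin{lemma}\label{causal}
Let $f$ be $f_+$ or $f_-$. A future directed time-like $C^1$ curve in $\U$ which starts in $\{t>f\}$ stays in that set. The same holds for past directed curves and $\{t<f\}$.
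\end{lemma}

\begin{proof}
Let $\phi=t-f(y)$, let $\gamma$ be future directed and time-like, and suppose that $\phi(\gamma(s_0))=0$. A null covector whose first component is $1$ is positive on future directed time-like vectors. By \eqref{char} and compactness, $d\phi(x)\cdot\dot\gamma(s)\ge c>0$ for a.e. $x$ near $\gamma(s_0)$ and all $s$ near $s_0$. This inequality passes to $\phi_\ell$. Hence $\phi\circ\gamma$ is strictly increasing near $s_0$, and $s_0$ cannot be its first zero if it starts positive. The other case is symmetric.
\end{proof}

\subsection{Rescaling}
\begin{lemma}\label{scale}
For each $\eps\in(0,1)$ there are $M,R_0>0$ such that, if \eqref{cond} holds with $R\le R_0$, then a translation and a dilation bring us to the following situation, for some $\theta\in(0,\eps]$.
\begin{enumerate}
\item[(a)] In $B_4$ we have $g=G+h$, where $G$ is smooth and
\[
\|G-Q_0\|_{C^2}\le\eps,\qquad |h|\le\eps\theta^2,\qquad|\nabla h|\le\eps\theta .
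\]
\item[(b)] The support of $v$ meets no future directed time-like curve in $B_4$ issued from $-\theta^2e_0$, and no past directed one issued from $\theta^2e_0$.
\item[(c)] The original ball $B_R$ is contained in $B_{\theta/8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_*$ realize the maximum in \eqref{overlap} and put $x_*=(\frac12(f_++f_-)(y_*),y_*)$. Then $|x_*|\le3R$. For a small $\sigma>0$, set
\[
T=\sigma\sqrt{R/\omega(R)}\le\sigma,\qquad\theta=32R/T=32\sigma^{-1}\sqrt{R\omega(R)},\qquad x=x_*+T\tilde x .
\]
Since $T\theta/8=4R$, we have (c).

Up to a constant factor, $\nabla g$ also satisfies \eqref{modulus}. Take $G=g_R$ in the original variables. As $\varrho$ is even,
\[
|h|\le CR\omega(R),\qquad|\nabla h|\le C\omega(R),\qquad|\nabla G|\le C,\qquad|\nabla^2G|\le C\omega(R)/R.
\]
For the same matrices as functions of $\tilde x$, these bounds give
\[
|h|\le C\sigma^2\theta^2,\qquad|\nabla h|\le C\sigma^2\theta,\qquad\|G-Q_0\|_{C^2(B_4)}\le C(\sigma+R).
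\]
Choosing $\sigma$ and then $R_0$ small, we get (a) and $\theta\le\eps$.

Finally, if $M>2048/\sigma$, then $\delta(R)>2T\theta^2$. The point $x_*-T\theta^2e_0$ then lies in $\{t>f_+\}$, and $x_*+T\theta^2e_0$ lies in $\{t<f_-\}$. The function $v$ vanishes on these open sets, so (b) follows from Lemma \ref{causal}.
\end{proof}

\section{Construction of a pseudo-convex weight}
\subsection{Pseudo-convexity for Lipschitz functions}
The Christoffel symbols $\Gamma^i_{jk}$ of $g$ are bounded functions. For a Lipschitz one-form $\alpha$ we define, almost everywhere, the quadratic form
\[
\D\alpha(N)=\sum_{j,k}\Bigl(\p_j\alpha_k-\sum_i\Gamma^i_{jk}\alpha_i\Bigr)N_jN_k=\tfrac12(\mathcal L_{Q\alpha}\,g)(N,N),
\]
where $\mathcal L$ is the Lie derivative. In the smooth case, $H_p^2\psi(x,\xi)=4\D(d\psi)(Q\xi)$. The following notion takes the place of \eqref{horm}.

\begin{defi}\label{pc}
In a given coordinate system, a real Lipschitz function $\psi$ is \emph{pseudo-convex at $a$} if there are a real Lipschitz one-form $\beta$ and constants $\mu_0\in\R$, $c>0$ with the following property. Put
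\begin{align*}
\alpha_\ell&=d\psi_\ell+\beta-\beta_\ell,\\
\mu_\ell&=\mu_0+\frac12\sum_{j,k}\Bigl((\p_jQ^{jk})(\alpha_\ell)_k+Q^{jk}\p_j(\beta-\beta_\ell)_k\Bigr).
\end{align*}
Then, for all small $\ell$, almost everywhere in a fixed neighborhood of $a$, and for all $N\in\R^n$,
\begin{equation}\label{pceq}
p(\alpha_\ell)\ge c,\qquad-\D\alpha_\ell(N)+\mu_\ell\,g(N,N)+c^{-1}\alpha_\ell(N)^2\ge c|N|^2 .
\end{equation}
\end{defi}

Note that $\alpha_\ell$ and $\mu_\ell$ are bounded uniformly in $\ell$. The aim of this section is the next statement.

\begin{prop}\label{weight}
Assume (a) and (b) of Lemma \ref{scale}, with $0<\theta\le\eps\le\eps_0$, where $\eps_0>0$ depends only on $n$. Suppose that $\supp v$ meets $B_{\theta/8}$. Then there are a point $a\in\supp v$, smooth coordinates near $a$, and a function $\psi$, pseudo-convex at $a$ in these coordinates, whose restriction to $\supp v$ has a local minimum at $a$.
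\end{prop}

\subsection{One-sided bounds for one-forms}
We identify one-forms on $\T^n=\R^n/\mathbb Z^n$ with periodic vector fields. We write $\beta^s$ and $\beta^a$ for the symmetric and antisymmetric parts of the Jacobian matrix of $\beta$.

\begin{lemma}\label{gauge}
Let $\beta$ be a real Lipschitz one-form on $\T^n$ with $|\beta|\le1$ and $|\beta^a|\le1$. There is a Lipschitz function $H$ on $\T^n$ such that
\[
|H|+|\nabla H|\le C_n,\qquad \beta^s+H''\ge-C_nI\quad\text{in the sense of distributions}.
\]
The constant $C_n$ depends only on $n$, and not on the Lipschitz constant of $\beta$.
\end{lemma}

We need a theorem of V.~Tosatti and B.~Weinkove \cite[Corollary 1]{TW}. Let $\Theta$ be the $(1,1)$-form of a Hermitian metric on a compact connected complex manifold of dimension $n\ge2$, and let $f$ be a smooth real function. Then there is a unique pair formed by a real number $b$ and a smooth real function $\varphi$ such that
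\[
(\Theta+i\p\bar\p\varphi)^n=e^{f+b}\Theta^n,\qquad\Theta+i\p\bar\p\varphi>0,\qquad\sup\varphi=0 .
\]
We apply it on $\mathbb C^n/(\mathbb Z^n+i\mathbb Z^n)$ to data which are invariant under imaginary translations. By uniqueness $\varphi$ is also invariant, and we obtain the following real statement.

\medskip\noindent
(MA) \emph{If $S_0$ is a smooth positive definite symmetric matrix field on $\T^n$ and $m>0$ is a smooth function, there are $H\in C^\infty(\T^n)$ and a constant $c>0$ such that $S_0+H''>0$ and $\det(S_0+H'')=c\,m$.}
\medskip

The combination of duality, a Monge--Amp\`ere equation and the Cauchy--Schwarz inequality used below comes from complex geometry, namely from A.~Lamari \cite{La}, I.~Chiose \cite{Ch} and D.~Popovici \cite{Po}. The use of Jacobian minors was suggested by the theory of monotone maps, as in \cite{AA}.

\begin{proof}[Proof of Lemma \ref{gauge}]
By mollification and Ascoli's theorem, we may assume that $\beta$ is smooth. Consider the numbers $\lambda$ for which there is a smooth $H$ with
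\[
S=\lambda I+\beta^s+H''>0 .
\]
They form an open interval $(\lambda_*,\infty)$, and $\lambda_*\ge0$ because $\int\tr S=n\lambda$. We shall bound $\lambda_*$ from above.

Let $\sigma_k$ denote the sum of the principal $k\times k$ minors of a matrix, with $\sigma_0=1$. The matrix $S+\beta^a-\lambda I$ is the Jacobian matrix of the periodic map $\beta+\nabla H$. Its minors are divergences, so
\[
\int\sigma_k(S+\beta^a)=\binom nk\lambda^k .
\]
The matrix $S^{-1/2}\beta^aS^{-1/2}$ is antisymmetric, whence $\det(S+\beta^a)\ge\det S$. The same holds for every principal minor. Diagonalizing $S$ by a rotation and expanding the determinant, we also get $\det(S+\beta^a)\le\det S+C\sum_{k<n}\sigma_k(S)$. There is therefore $\Lambda_n\ge1$ such that, whenever $\lambda\ge\Lambda_n$ and $S>0$,
\begin{equation}\label{minors}
\int\sigma_{n-1}(S)\le n\lambda^{n-1},\qquad\int\det S\ge\lambda^n-C\lambda^{n-1}\ge\tfrac12\lambda^n .
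\end{equation}

Suppose that $\lambda_*\ge\Lambda_n$. The affine space $\{\lambda_*I+\beta^s+H'':H\in C^\infty\}$ does not meet the open convex cone of continuous positive definite matrix fields. The Hahn--Banach theorem gives a symmetric matrix of measures $A\ge0$ with
\[
\int\tr A=1,\qquad\int\tr(AH'')=0\ \text{ for all }H,\qquad\int\tr\bigl(A(\lambda_*I+\beta^s)\bigr)\le0 .
\]
We mollify $A$, add a small multiple of $I$ and normalize again. We also take $\lambda>\lambda_*$ close to $\lambda_*$. This yields a smooth $A>0$ with $\int\tr A=1$ and
\begin{equation}\label{small}
\int\tr(AS)<\frac1{2n}\quad\text{for every smooth }H .
\end{equation}
By (MA) we can choose $H$ so that $S>0$ and $\det S=c\tr A$. Then $c\ge\lambda^n/2$ by \eqref{minors}. The least eigenvalue of $S$ is at least $\det S/\sigma_{n-1}(S)$. By the Cauchy--Schwarz inequality,
\[
\int\tr(AS)\ge c\int\frac{(\tr A)^2}{\sigma_{n-1}(S)}\ge\frac{c}{\int\sigma_{n-1}(S)}\ge\frac\lambda{2n}.
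\]
This contradicts \eqref{small}. So there is a smooth $H$, of mean zero, with $\beta^s+H''>-\Lambda_nI$.

The periodic map $\Phi=\beta+\nabla H$ now satisfies
\[
(\Phi(x)-\Phi(x'))\cdot(x-x')\ge-\Lambda_n|x-x'|^2\qquad(x,x'\in\R^n).
\]
Translate $x'$ by a lattice vector so that each component of $x-x'$ has modulus in $[1,2]$ and sign opposite to the same component of $\Phi(x)-\Phi(x')$. We obtain $|\Phi(x)-\Phi(x')|\le4n\Lambda_n$. Since $\Phi$ and $\beta$ have the same mean, the bounds on $\nabla H$ and $H$ follow.
\end{proof}

\subsection{The squared distance}
In the rest of this section $\eps$ is small, and the constants $C$, including those in $O(\cdot)$ and $\asymp$, depend only on $n$.

The exponential map of $G$ at $0$ is $C^1$-close to the identity on $B_3$. Each $x\in B_2$ is thus the endpoint of a geodesic $\gamma_x(s)=\exp(s\exp^{-1}x)$, $0\le s\le1$, and $\dot\gamma_x=x+O(\eps|x|^2)$. Define the smooth function $F$ and the smooth vector field $X$ by
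\[
F(x)=G(\dot\gamma_x,\dot\gamma_x),\qquad X(x)=\dot\gamma_x(1)=x+O(\eps|x|^2).
\]
Then $F=G(X,X)$, and $dF=2G(X,\cdot)$ by Gauss' lemma. The covariant derivative of $X$ with respect to $G$ has the form
\begin{equation}\label{jacobi}
\nabla^GX=I+K,\qquad K\text{ is $G$-symmetric},\qquad KX=0,\qquad|K|\le C\eps|x|^2 .
\end{equation}
Indeed, $X$ is a gradient and $\nabla^G_XX=X$. For the last bound, let $J$ be a Jacobi field along $\gamma_x$ with $J(0)=0$. In a parallel frame $J''=O(\eps|x|^2)J$, so both $J(1)$ and $J'(1)$ are of the form $(I+O(\eps|x|^2))J'(0)$. It remains to note that $\nabla^G_{J(1)}X=J'(1)$.

\begin{lemma}\label{lower}
We have $F(x)>\frac12\theta^2|x|$ for all $x\in\supp v\cap\overline{B_1}$. In particular $0\notin\supp v$.
\end{lemma}

\begin{proof}
Let $|x|\le1$ and $F(x)\le\frac12\theta^2|x|$. By symmetry we may assume $t\ge0$. From $F=|x|^2-2t^2+O(\eps|x|^2)$ we get $(1-C\eps)|x|\le\sqrt2\,t+\theta^2/2$, and so $|x|\le2t+\theta^2$. The curve $\gamma(s)=\gamma_x(s)-(1-s)\theta^2e_0$ joins $-\theta^2e_0$ to $x$, and $dt(\dot\gamma)=t+\theta^2+O(\eps|x|)>0$. Since $g(\gamma(s))=G(\gamma_x(s))+O(\eps\theta^2)$,
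\[
g(\dot\gamma,\dot\gamma)=F(x)-2\theta^2t-\theta^4+O\bigl(\eps\theta^2(|x|+\theta^2)\bigr)\le-\bigl(\tfrac12-C\eps\bigr)\theta^2(2t+\theta^2)<0 .
\]
By (b), $x\notin\supp v$.
\end{proof}

\subsection{Proof of Proposition \ref{weight}}
\subsubsection*{Step 1: a first minimum and a tube}
Put $r=|x|$ and
\[
\psi_0=F-\tfrac14\theta^2t^2 .
\]
Let $q$ minimize $\psi_0$ on $\supp v\cap\overline{B_1}$. On this set $\psi_0>\theta^2r/4$, by Lemma \ref{lower}. Also $\psi_0(q)\le\theta^2/32$, since $\supp v$ meets $B_{\theta/8}$. Thus $\rho=r(q)$ lies in $(0,1/8)$. We set
\[
b=\min(\rho,\theta),\qquad L=\max(\rho,\theta),\qquad\text{so that }bL=\rho\theta .
\]

After a Euclidean rotation, we have coordinates $(x_1,x')$ in which $q=(\rho,0)$. For $0\le x_1\le2\rho$, the $G$-geodesic from $0$ through $q$ is a graph $x'=\gamma(x_1)$. The geodesic equation gives $\|\gamma\|_{C^3}\le C\eps$ and $|\gamma|\le C\eps\rho$. We replace $x'$ by $x'-\gamma(x_1)$ and use these coordinates from now on. The letters $t$ and $r$ still denote the same functions as before. Define
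\[
z=\Bigl(\frac{x_1-\rho}\rho,\frac{x'}b\Bigr),\qquad E(N)=\rho^2\theta^2|dz(N)|^2=\theta^2N_1^2+L^2|N'|^2\ge\theta^2|N|^2 .
\]
In the tube $\mathcal T=\{|z|<1/2\}$ we have $\rho/2\le r\le2\rho\le1/4$, and
\[
|\nabla G|+|\nabla^2G|+|\nabla^2t|\le C\eps,\qquad|h|\le C\eps\theta^2,\qquad|\nabla h|\le C\eps\theta,\qquad|\nabla X|\le C .
\]
The axis $\{x'=0\}$ is a reparametrized $G$-geodesic. On it, $X'=0$ and the symbols $\Gamma^i_{11}$ of $G$ vanish for $i\ge2$. Hence in $\mathcal T$ the field $X$ and the Christoffel symbols of $g$ satisfy
\begin{equation}\label{tube}
X_1\asymp\rho,\qquad|X'|\le Cb,\qquad|\Gamma^i_{jk}|\le C\eps,\qquad|\Gamma^i_{11}|\le C\eps\theta\quad(i\ge2).
\end{equation}

\subsubsection*{Step 2: the error due to $h$}
Let $\beta=h(X,\cdot)$. In $\mathcal T$,
\begin{equation}\label{beta}
|\beta|\le C\eps\theta^2\rho,\qquad|\nabla\beta|\le C\eps\theta L .
\end{equation}
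We claim that
\begin{equation}\label{hess}
\D(dF+\beta)(N)=2g(N,N)+O(\eps E(N)).
\end{equation}
Since $dF+\beta=2g(X,\cdot)-\beta$, the left side equals
\[
(\mathcal L_XG)(N,N)+(\mathcal L_Xh)(N,N)-\D\beta(N).
\]
By \eqref{jacobi}, the first term is $2G(N,N)+2G(K\tilde N,\tilde N)$, where $\tilde N=N-(N_1/X_1)X$. We have $\rho^2|\tilde N|^2\le CE(N)$ by \eqref{tube}. So the first term is $2g(N,N)+O(\eps E(N))$. The remaining two terms add up to
\[
(\p_Xh)(N,N)-(\p_Nh)(X,N)+O(\eps\theta^2|N|^2).
\]
The difference displayed here does not change when $X$ is replaced by $X-sN$, $s\in\R$. It is therefore bounded by
\[
C\eps\theta|X\wedge N||N|\le C\eps\theta|N|\bigl(\rho|N'|+b|N|\bigr)\le C\eps E(N).
\]
This proves \eqref{hess}.

\subsubsection*{Step 3: correction of the weight}
In the coordinates $z$, the components of $\beta$ are $O(\eps\theta^2\rho^2)$. Each component of the two-form $d\beta$ has at least one index different from $1$. In the coordinates $z$ these components are thus at most
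\[
C\rho b\cdot\eps\theta L=C\eps\theta^2\rho^2 .
\]
Multiply $\beta$ by a fixed cutoff in $z$, supported in $\mathcal T$ and equal to $1$ for $|z|\le1/3$. Extend the product periodically, normalize it, and apply Lemma \ref{gauge}. A negative multiple of $H$ is then a Lipschitz function $k$ such that, for $|z|<1/3$ and every constant vector $N$,
\begin{equation}\label{k}
|k|+|\nabla_zk|\le C\eps\theta^2\rho^2,\qquad\p_N\bigl((dk-\beta)(N)\bigr)\le C\eps E(N).
\end{equation}
The second inequality holds in the sense of distributions. Adding $C'\eps\theta^2\rho^2|z|^2$ to $k$ and increasing $C$, we may also assume that $k>k(q)$ on $\{|z|=1/4\}$.

Put $\psi=\psi_0+k$. On $\supp v\cap\{|z|=1/4\}$ we have $\psi>\psi(q)$. The minimum of $\psi$ on $\supp v\cap\{|z|\le1/4\}$ is therefore attained at a point $a$ with $|z(a)|<1/4$. Moreover $\psi_0(a)\le\psi_0(q)+C\eps\theta^2$. Together with Lemma \ref{lower}, this gives
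\begin{equation}\label{Fa}
\tfrac12\theta^2r<F<\theta^2\quad\text{near }a .
\end{equation}

We now verify \eqref{pceq} near $a$, with the form $\beta$ of Step 2. Write
\[
\alpha_\ell=dF+\beta-\tfrac12\theta^2t\,dt+\zeta,\qquad\zeta=(dk-\beta)_\ell+d\bigl((\psi_0)_\ell-\psi_0\bigr).
\]
The last term tends to $0$ in $C^1$ with $\ell$. The bounds \eqref{beta} and \eqref{k} are preserved by convolution. For small $\ell$ we therefore have
\begin{equation}\label{zeta}
|\zeta_1|\le C\eps\theta^2\rho,\qquad|\zeta'|\le C\eps\theta\rho L,\qquad\p_N(\zeta(N))\le C\eps E(N).
\end{equation}
By \eqref{tube} and \eqref{zeta},
\[
\Bigl|\sum\Gamma^i_{jk}\zeta_iN_jN_k\Bigr|\le C\eps\bigl(\theta^2|N|^2+\theta L|N||N'|\bigr)\le C\eps E(N).
\]
Also $\D(t\,dt)(N)=dt(N)^2+O(\eps|N|^2)$. With \eqref{hess} we obtain
\begin{equation}\label{onesided}
\D\alpha_\ell(N)\le2g(N,N)-\tfrac12\theta^2dt(N)^2+C\eps E(N).
\end{equation}

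\subsubsection*{Step 4: the weight is non-characteristic}
Write $\alpha_\ell=2g(X,\cdot)+\xi$, where $\xi=-\beta-\frac12\theta^2t\,dt+\zeta$. Using $\theta\le\eps$, $bL=\rho\theta$ and $dt(X)=t+O(\eps\rho^2)$, we find
\[
|\xi|\le C\eps\theta\rho,\qquad\xi(X)=-\tfrac12\theta^2t^2+O(\eps\theta^2\rho^2).
\]
Consequently
\[
p(\alpha_\ell)=4g(X,X)+4\xi(X)+p(\xi)=4F-2\theta^2t^2+O(\eps\theta^2\rho^2).
\]
Since $t^2\le r/4$ and $F\le C\rho^2$, \eqref{Fa} implies
\begin{equation}\label{nonchar}
\tfrac12\theta^2\rho\le p(\alpha_\ell)\le Cb^2 .
\end{equation}
This contains the first inequality of \eqref{pceq}.

\subsubsection*{Step 5: positivity}
We claim that there is $C_1$, depending only on $n$, such that
\begin{equation}\label{coer}
L^2g(N,N)+C_1\theta^2dt(N)^2\ge E(N)/C_1\qquad\text{if }\alpha_\ell(N)=0 .
\end{equation}
The vector $Y=Q\alpha_\ell=2X+O(\eps\theta\rho)$ satisfies $|Y|\asymp\rho$ and $E(Y)\le C\theta^2\rho^2$. It is space-like, by \eqref{nonchar}. On $\ker dt$, the metric $g$ is comparable to the Euclidean one. Let $e$ be the future directed $g$-unit normal to $\ker dt$. We can write $Y=\sigma(\kappa e+e')$, where $e'\in\ker dt$ is a $g$-unit vector, $|\kappa|<1$ and $\sigma\asymp\rho$. By \eqref{nonchar},
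\[
0<1-\kappa^2\le Cb^2/\rho^2=C\theta^2/L^2 .
\]
A vector orthogonal to $Y$ has the form $N=s(e+\kappa e')+N_\perp$, with $N_\perp$ orthogonal to $e,e'$ and $|s|\asymp|dt(N)|$. Then
\[
L^2g(N,N)\ge L^2g(N_\perp,N_\perp)-C\theta^2s^2 .
\]
Since $e+\kappa e'=\kappa Y/\sigma+(1-\kappa^2)e$, we have $E(e+\kappa e')\le C\theta^2$. Hence
\[
E(N)\le C\theta^2s^2+CL^2g(N_\perp,N_\perp).
\]
The last two displayed inequalities give \eqref{coer}.

We next choose $\mu_0$. We have $\nabla(Q-G^{-1})=O(\eps\theta)$ and $\alpha_\ell-dF=O(\eps\theta\rho)$. With \eqref{beta}, this gives
\[
\mu_\ell=\mu_0+\frac12\sum_{j,k}\p_j(G^{-1})^{jk}\,\p_kF+O(\eps L^2).
\]
The sum is a continuous function which does not depend on $\ell$. For small $\eps$, we can thus choose $\mu_0$ and a neighborhood of $a$ in which
\[
\mu_\ell=2+\nu L^2,\qquad\frac1{4C_1}\le\nu\le\frac1{2C_1}.
\]
By \eqref{onesided},
\[
-\D\alpha_\ell(N)+\mu_\ell\,g(N,N)\ge\nu L^2g(N,N)+\tfrac12\theta^2dt(N)^2-C\eps E(N).
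\]
By \eqref{coer}, the right side is at least $\theta^2|N|^2/(8C_1^2)$ on $\ker\alpha_\ell$ if $\eps_0$ is small. Its coefficients are bounded uniformly in $\ell$, and $|\alpha_\ell|\asymp\rho$. It therefore becomes uniformly positive definite after adding a large multiple of $\alpha_\ell(N)^2$, the multiple being independent of $\ell$. This is the second inequality of \eqref{pceq}.\qed

\section{Proof of Theorem \ref{main}}\label{sec4}
\subsection{A Carleman estimate with a Lipschitz weight}
H\"ormander's theorem does not apply to the weight just constructed. We shall smooth the weight at a scale tied to the large parameter, and build the multiplier from $\alpha_\ell$ instead of $d\psi_\ell$.

\begin{prop}\label{carleman}
Let $Q$ be Lipschitz, let $v$ satisfy \eqref{ineqv} near $a\in\supp v$, and let $\psi$ be pseudo-convex at $a$. Then the restriction of $\psi$ to $\supp v$ has no local minimum at $a$.
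\end{prop}

\begin{proof}
Suppose that it has one, and that $\psi(a)=0$. Adding $\eta|x-a|^2$ to $\psi$ changes $\alpha_\ell$, $\D\alpha_\ell$ and $\mu_\ell$ by $O(\eta)$. For small $\eta>0$ this preserves \eqref{pceq}, with $c/2$ in place of $c$. So we may assume that $\psi>0$ on $\supp v\setminus\{a\}$ near $a$. We work in a small ball $\mathcal V$ centered at $a$. All constants below are independent of $\ell$ and $\tau$.

Fix $\lambda$ such that $(\lambda-c^{-1})c\ge1+2\sup_\ell\|\mu_\ell\|_{L^\infty}$, and put
\begin{gather*}
\phi=\frac{1-e^{-\lambda\psi_\ell}}\lambda,\qquad\alpha=e^{-\lambda\psi_\ell}\alpha_\ell,\qquad Y=Q\alpha,\\
m=\tr(Q_{\ell^2}\,\phi'')-2\mu_0e^{-\lambda\psi_\ell},\qquad\mu=\tfrac12(\dive Y-m).
\end{gather*}
We have $|\nabla^j\phi|\le C_j\ell^{1-j}$ for $j\ge1$, and $\alpha_\ell-d\psi_\ell=O(\ell)$. Also $Q-Q_{\ell^2}=O(\ell^2)$, $\nabla Q_{\ell^2}=O(1)$ and $\nabla^2Q_{\ell^2}=O(\ell^{-2})$. Finally, Definition \ref{pc} gives $\dive(Q\alpha_\ell)-\tr(Q\psi_\ell'')=2(\mu_\ell-\mu_0)$. It follows that
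\begin{equation}\label{errors}
\begin{gathered}
d\phi-\alpha=O(\ell),\qquad P\phi-m=O(1),\\
Pm=O(\ell^{-3}),\qquad\mu=e^{-\lambda\psi_\ell}\mu_\ell+O(\ell).
\end{gathered}
\end{equation}
The quadratic form $\mathcal B(N)=-\D\alpha(N)+\mu\,g(N,N)$ is equal to
\[
e^{-\lambda\psi_\ell}\bigl(-\D\alpha_\ell(N)+\mu_\ell\,g(N,N)+\lambda\alpha_\ell(N)^2\bigr)+O(\ell|N|^2).
\]
By \eqref{pceq} and the choice of $\lambda$, there is $c'>0$ such that, for small $\ell$,
\begin{equation}\label{pos}
\begin{gathered}
\mathcal B(Q\xi)\ge c'|\xi|^2,\\
\mathcal B(Y)-2\mu\,p(\alpha)\ge e^{-3\lambda\psi_\ell}p(\alpha_\ell)\bigl((\lambda-c^{-1})p(\alpha_\ell)-2\mu_\ell\bigr)-C\ell\ge c' .
\end{gathered}
\end{equation}

Let $w\in C_c^\infty(\mathcal V)$ be real. Since $Q$ and $Y$ are Lipschitz and $m$ is smooth, integration by parts gives
\begin{align*}
\int2\,Pw\,Yw&=\int-2\D\alpha(Q\,dw)+(\dive Y)\,p(dw),\\
\int m\,w\,Pw&=\int-m\,p(dw)+\tfrac12(Pm)w^2,\\
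\int p(\alpha)\,w\,(2Yw+mw)&=-\int\bigl(2\D\alpha(Y)+2\mu\,p(\alpha)\bigr)w^2 .
\end{align*}
Here we used the identities $(\mathcal L_YQ)(\xi,\xi)=-2\D\alpha(Q\xi)$ and $Y(p(\alpha))=2\D\alpha(Y)$, which hold almost everywhere. Set $P_1=P+\tau^2p(\alpha)$ and $P_2=\tau(2Y+m)$. Then
\[
\int P_1w\,P_2w=2\tau\int\mathcal B(Q\,dw)+\Bigl(\tau^2\bigl(\mathcal B(Y)-2\mu\,p(\alpha)\bigr)+\tfrac14Pm\Bigr)w^2 .
\]

We now take $\ell=\tau^{-3/5}$, so that $\ell^{-3}=o(\tau^2)$ and $\tau\ell=o(\tau^{1/2})$. By \eqref{errors} and \eqref{pos}, for large $\tau$ and with $L^2$ norms,
\[
\|(P_1+P_2)w\|^2\ge2\int P_1w\,P_2w\ge c'\tau\bigl(\|\nabla w\|^2+\tau^2\|w\|^2\bigr).
\]
On the other hand, \eqref{errors} gives
\[
\bigl|e^{-\tau\phi}P(e^{\tau\phi}w)-(P_1+P_2)w\bigr|\le C\tau\ell\bigl(|\nabla w|+\tau|w|\bigr)+C\tau|w| ,
\]
and this error can be absorbed. We conclude that, for large $\tau$ and all $w\in C_c^\infty(\mathcal V)$,
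\begin{equation}\label{carl}
\tau^{1/2}\|e^{-\tau\phi}\nabla w\|+\tau^{3/2}\|e^{-\tau\phi}w\|\le C\|e^{-\tau\phi}Pw\| .
\end{equation}
As $P$ is real, this also holds for complex $w$. By \eqref{fried}, used at fixed $\tau$, it extends to compactly supported $w\in H^1(\mathcal V)$ with $Pw\in L^2$.

Take $w=\chi v$, where $\chi\in C_c^\infty(\mathcal V)$ equals $1$ near $a$. By \eqref{ineqv},
\[
|Pw|\le C|\nabla w|+V|w|+v_1,\qquad v_1\in L^2,\quad\supp v_1\subset\supp v\cap\supp\nabla\chi .
\]
Sobolev's inequality gives
\[
\|Ve^{-\tau\phi}w\|\le C\|V\|_{L^n}\bigl(\|e^{-\tau\phi}\nabla w\|+\tau\|e^{-\tau\phi}w\|\bigr).
\]
So \eqref{carl} implies $\|e^{-\tau\phi}w\|\le C\|e^{-\tau\phi}v_1\|$ for large $\tau$. As $\tau\to\infty$, $\phi$ converges uniformly to $(1-e^{-\lambda\psi})/\lambda$. Hence there are $d>0$ and a neighborhood $\mathcal V'$ of $a$, in which $\chi=1$, such that for large $\tau$ we have $\phi\ge2d$ on $\supp v_1$ and $\phi\le d$ on $\mathcal V'$. Thus $\|v\|_{L^2(\mathcal V')}\le Ce^{-\tau d}\to0$, which contradicts $a\in\supp v$.
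\end{proof}

\subsection{End of the proof}
Let $M$ and $R_0$ be given by Lemma \ref{scale} for the number $\eps=\eps_0$ of Proposition \ref{weight}. The rescaled function $v$ satisfies \eqref{ineqv}. If its support met $B_{\theta/8}$, Propositions \ref{weight} and \ref{carleman} would contradict each other. So $v=0$ in $B_{\theta/8}$, and Lemma \ref{scale}(c) gives $u=0$ in $\Omega\cap B_R$.\qed

\section{Counterexamples}\label{sec5}
\subsection{A solution carried by a thin layer}
Both examples rest on a variant of the constructions in \cite{Pl,Mi}. In this section $z$ and $s$ are real variables.

\begin{lemma}\label{slab}
Let $l,\eta>0$ and $k\in\mathbb N$. There exist a smooth real function $U(z,s)$ and a smooth real symmetric $2\times2$ matrix $B(z,s)$ on $\R^2$, both zero for $|z|\ge l$, such that
\[
\p_z^2U+\dive(B\nabla U)=0,\qquad U(0,0)\ne0,\qquad\|B\|_{C^k(\R^2)}\le\eta .
\]
\end{lemma}

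\begin{proof}
By dilation we may take $l=1$. Let $J$ be a large integer. For $j\ge J$ put
\[
z_j=1-\frac1j,\qquad d_j=\frac1{10j^2},\qquad I_j=[z_j-2d_j,z_j+2d_j].
\]
The gap between $I_{j-1}$ and $I_j$ has length comparable to $j^{-2}$. For $j>J$, let $K_j$ be the convex hull of $I_{j-1}\cup I_j$. Let $K_J$ be that of $(-I_J)\cup I_J$. We choose smooth functions $\Phi_j$ on $K_j$, with $\Phi_J$ even, such that
\[
\Phi_j=-2^j-2^j(z-z_j),\qquad\Phi_{j+1}=-2^j+2^{j+2}(z-z_j)\qquad\text{on }I_j .
\]
In each gap we interpolate between the two affine expressions, using a partition of unity at the scale of the gap. Then $|\Phi_j^{(m)}|\le C_m2^jj^{2m}$ for all $m$, and $\Phi_j\le-2^{j-2}$ for $j>J$.

Define $b=16^{-j}(\Phi_j''+\Phi_j'^2)$ on $K_j$. On $K_j\cap K_{j+1}=I_j$ both definitions give $4^{-j}$. Moreover $|b^{(m)}|\le C_m4^{-j}j^{2m+4}$ on $K_j$.

Let $\chi_j$ be a cutoff supported in the interior of $K_j$, with $|\chi_j^{(m)}|\le C_mj^{2m}$. It passes from $0$ to $1$ inside the first quarter of $I_{j-1}$, and from $1$ to $0$ inside the last quarter of $I_j$. For $j=J$ we replace the first condition by evenness. For $0\le z<1$ set
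\begin{align*}
U&=\sum_{j\ge J}\chi_je^{\Phi_j}\cos(4^js),\\
Z&=\Bigl(0,\ \sum_{j\ge J}4^{-j}(\chi_j''+2\chi_j'\Phi_j')e^{\Phi_j}\sin(4^js)\Bigr).
\end{align*}
Extend $b$, $U$ and $Z$ evenly in $z$, and by zero for $|z|\ge1$. The bounds above show that they are smooth. We have $U(0,0)>0$ and
\[
\p_z^2U+b\,\p_s^2U=\dive Z .
\]

The field $Z$ vanishes unless $|z|$ lies in the first or the last quarter of some $I_j$. On such a quarter two terms of $U$ are present, and
\[
|\Phi_{j+1}-\Phi_j|\ge5\cdot2^jd_j=2^{j-1}/j^2 .
\]
Let $\Phi$ be the larger of the two exponents. The corresponding term has cutoff equal to $1$, and its gradient has modulus at least $2^je^\Phi$. Only the other term contributes to $Z$. Hence $|\nabla U|\ge e^\Phi$ there, if $J$ is large. The derivatives of order $m$ of $e^{-\Phi}\nabla U$ are bounded by $C_m^j$, and those of $e^{-\Phi}Z$ by $C_m^j\exp(-2^{j-1}/j^2)$. On these quarters we put
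\[
B_1=-\frac{Z\otimes\nabla U+\nabla U\otimes Z}{|\nabla U|^2}+\frac{(Z\cdot\nabla U)\,\nabla U\otimes\nabla U}{|\nabla U|^4},
\]
and we put $B_1=0$ elsewhere. Then $B_1\nabla U=-Z$. With other constants $C_m$, the derivatives of order $m$ of $B_1$ are bounded by $C_m^j\exp(-2^{j-1}/j^2)$ when $|z|\in I_j$. So $B=\operatorname{diag}(0,b)+B_1$ is smooth and gives the required equation. It tends to $0$ in $C^k$ as $J\to\infty$.
\end{proof}

We shall use the following remark twice. Let $Q_k$ and $u_k$ be smooth on $\overline\U$ and supported in pairwise disjoint closed layers, with
\begin{equation}\label{block}
\dive\bigl((Q_0+Q_k)\nabla u_k\bigr)=0 .
\end{equation}
Suppose that $\sum Q_k$ converges uniformly. If the numbers $c_k>0$ decrease fast enough, then $u=\sum c_ku_k$ converges in $C^\infty(\overline\U)$ and solves $\dive((Q_0+\sum Q_k)\nabla u)=0$. Its support contains that of each $u_k$.

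\subsection{Proof of Theorem \ref{sharp1}}
Take $r_0\le1/4$ small. For $R\ge0$ put
\[
A(R)=\frac12\int_0^R\omega,\qquad\varphi(R)=\int_0^R\sqrt A ,
\]
and let $A(R)=0$ for $R<0$. By concavity, $A(R)\ge R\omega(R)/4$ and $\varphi(R)\ge\frac18\sqrt{R^3\omega(R)}$. Since $\omega$ is subadditive, $A'$ has modulus $\omega/2$. Define
\begin{align*}
f_\pm&=y_1\mp\varphi(-y_2)&&\text{for }y_2\le0,\\
f_\pm&=\pm\Bigl(\sqrt{(1\pm y_1)^2+y_2^2}-1\Bigr)&&\text{for }y_2\ge0 .
\end{align*}
These functions are $C^1$. They satisfy \eqref{char} for the matrix $Q_0-A(-y_2)\,e_0\otimes e_0$, and $\delta(R)\ge2\varphi(R)$. For $y_2\ge0$ we have $\pm(f_\pm-y_1)\ge y_2^2/3$. With $s=t-y_1$, the domain $\Omega$ therefore contains
\[
\mathcal C=\{x\in\U:\ y_2>0,\ |s|<y_2^2/4\}.
\]

Let $\gamma_k(s)=2(k^{-4}+s^2)^{1/4}$ for $k\ge2$. This sequence is strictly decreasing, and $\gamma_k(s)^2>4|s|$. Since $|s|\le1$ in $\U$, we can choose $l_k>0$ so that the layers $\{|y_2-\gamma_k(s)|\le l_k\}$ in $\U$ are disjoint and contained in $\mathcal C$.

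Fix $k$ and put $z=y_2-\gamma_k(s)$. The coordinates $(z,s,y_1,y_3,\dots,y_{n-1})$ have Jacobian $\pm1$. Let $U$ and $B$ be given by Lemma \ref{slab} with $l=l_k$. The operator $\dive_{z,s}(B\nabla_{z,s})$ then has the form $\dive(Q_k\nabla)$, with $Q_k$ smooth and supported in the $k$-th layer. The function $u_k=U(z,s)$ depends only on $t-y_1$ and $y_2$, so $\dive(Q_0\nabla u_k)=\p_z^2U$. Thus \eqref{block} holds. By the choice of $\eta$ we can arrange that $\|Q_k\|_{C^k}\le c\,2^{-k}$, with $c$ as small as we wish.

Now set
\[
Q=Q_0-A(-y_2)\,e_0\otimes e_0+\sum Q_k,\qquad u=\sum c_ku_k .
\]
The sum $\sum Q_k$ is smooth and small in $C^2$, so \eqref{modulus} holds. It vanishes outside $\mathcal C$, so \eqref{char} holds and $Q(0)=Q_0$. We have $Pu=0$, because $u$ vanishes where $A(-y_2)\ne0$. The function $u_k$ is nonzero at the point with $y_2=2/k$ and all other coordinates zero. Hence $0\in\supp u$.

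When $\omega(R)=R$, we may instead take $A=0$ and define $f_\pm$ for $y_2<0$ by the formula used for $f_\mp$ when $y_2>0$. Then $Q$ is smooth and $\delta(R)\ge2R^2/3$.\qed

\begin{rem}
One may also take $A=0$ and use the square-root formula for all $y_2$. This gives non-uniqueness for a smooth $Q$ and two analytic characteristic hypersurfaces which are tangent at $0$. So transversality cannot simply be deleted from Theorem \ref{lerner}.
\end{rem}

\subsection{Proof of Theorem \ref{sharp2}}
In $\{|t|<y_1\}$ we use the coordinates defined by $t=e^z\sinh s$ and $y_1=e^z\cosh s$. Their Jacobian has modulus $e^{2z}$, and
\[
\dive(Q_0\nabla)=e^{-2z}\Bigl(\p_z^2-\p_s^2+e^{2z}\sum_{j\ge2}\p_{y_j}^2\Bigr).
\]
Fix $\chi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. Let $k\ge1$ and $0<l<1/4$. Take $U$ and $B$ from Lemma \ref{slab}, with $\|B\|_{C^1}\le l$. In view of the Jacobian, the operator
\[
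e^{-2z}\Bigl[\chi\Bigl(\frac{z+k}l\Bigr)(e^{-2k}-e^{2z})\,\p_{y_2}^2+\dive_{z,s}\bigl(B(z+k,s+e^ky_2)\nabla_{z,s}\bigr)\Bigr]
\]
has the form $\dive(Q_k\nabla)$ in the original variables. The matrix $Q_k$ is smooth and supported in $\{|z+k|\le2l\}$, and these layers are disjoint. The function
\[
u_k=U(z+k,s+e^ky_2)
\]
is annihilated by $-\p_s^2+e^{-2k}\p_{y_2}^2$. It therefore satisfies \eqref{block}.

The set $\overline\U\cap\{|z+k|\le1\}$ is a compact subset of $\{|t|<y_1\}$. Hence $|Q_k|\le C_kl$ and $|\nabla Q_k|\le C_k$ in $\U$, with $C_k$ independent of $l$. By concavity of $\varpi$,
\[
|Q_k(x)-Q_k(x')|\le2C_k\min(l,|x-x'|)\le2C_k\frac l{\varpi(l)}\,\varpi(|x-x'|).
\]
Since $l/\varpi(l)\to0$, we can choose $l=l_k$ so that $2C_kl/\varpi(l)\le2^{-k}$ and $C_kl\le2^{-k}/10$. Then $Q=Q_0+\sum Q_k$ has modulus $\varpi$, and $u=\sum c_ku_k$ solves $Pu=0$. Outside $\Omega$ we have $Q=Q_0$ and $u=0$. Finally $u_k\ne0$ at the point with $y_1=e^{-k}$ and all other coordinates zero, so $0\in\supp u$.\qed

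\end{document}
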